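\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{tikz}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Rbb}{{\mathbb R}}
\newcommand{\Zbb}{{\mathbb Z}}
\newcommand{\Cbb}{{\mathbb C}}
\newcommand{\Qbb}{{\mathbb Q}}
\newcommand{\GL}{GL_2^+(\Rbb)}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title{An elementary proof of Haupt's theorem for strata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bainbridge, Johnson, Judge, and Park, and independently Le Fils,
determined the period characters of holomorphic 1-forms whose zeros
have prescribed orders. Both proofs depend on Ratner's orbit closure
theorem. We give a short proof that uses only division with remainder,
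one slit construction, and one observation about permutations.
Haupt's theorem is not assumed, and it follows as a special case.
\end{abstract}

\maketitle

\section{Introduction}

Fix a closed, connected, oriented surface $S$ of genus $g \geq 2$, and
put $H = H_1(S;\Zbb)$. A character $\chi\colon H \to \Cbb$ is
\emph{realized} by a nonzero 1-form $\omega$, holomorphic for some
complex structure on the oriented surface $S$, if
$\chi(\gamma)=\int_\gamma \omega$ for all $\gamma \in H$.
The \emph{divisor data} of $\omega$ is the partition of $2g-2$ formed by
the orders of its zeros. Write $\Lambda_\chi=\chi(H)$, and define the
\emph{area} of $\chi$ by
\[
  A(\chi)~=~\sum_{j=1}^g \Im\big(\overline{\chi(a_j)}\,\chi(b_j)\big),
\]
where $\{a_j,b_j\}$ is any symplectic basis of $H$. If $A(\chi)>0$ and
$\Lambda_\chi$ is discrete, then $\Lambda_\chi$ is a lattice, and $\chi$
determines a homotopy class of maps $S \to \Cbb/\Lambda_\chi$ of degree
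$d_\chi = A(\chi)/\operatorname{area}(\Cbb/\Lambda_\chi)$.

Haupt \cite{Haupt} proved in 1920 that $\chi$ is realized exactly when
$A(\chi)>0$ and, in the discrete case, $d_\chi>1$. Kapovich
\cite{Kapovich} later gave a proof for $g\geq 3$ based on Ratner's
theorem. This note concerns the following refinement, due to
Bainbridge, Johnson, Judge, and Park \cite{BJJP} and to
Le Fils \cite{LF22}.

\begin{thm}\label{thm:main}
Let $\alpha=(\alpha_1,\ldots,\alpha_k)$ be a partition of $2g-2$.
There is a 1-form with divisor data $\alpha$ that realizes
$\chi\colon H\to\Cbb$ if and only if
\begin{enumerate}
\item $A(\chi)>0$, and
\item $d_\chi>\max\{\alpha_r\}$ whenever $\Lambda_\chi$ is discrete.
\end{enumerate}
\end{thm}

Necessity is classical. If $\omega$ realizes $\chi$, then
$A(\chi)=\frac i2\int_S\omega\wedge\overline\omega>0$. If moreover
$\Lambda_\chi$ is discrete, then integrating $\omega$ gives a holomorphic
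map $S\to\Cbb/\Lambda_\chi$ of degree $d_\chi$, and its local degree at a
zero of order $\alpha_r$ is $\alpha_r+1$.

For sufficiency, we look for two classes with intersection number
\emph{zero} whose periods span a parallelogram of nearly least positive
area, and we use these two periods as coordinate vectors on $\Cbb$.
Call $\chi$ \emph{normalized} if some symplectic basis satisfies
\[
  \chi(a_1)=1 \qquad\text{and}\qquad \chi(a_2)=i .
\]
The group $\GL$ acts on characters through its action on
$\Cbb\cong\Rbb^2$.

\begin{thm}\label{thm:dichotomy}
If $A(\chi)>0$, then there exists $M\in\GL$ such that $M\chi$ is
normalized and either $A(M\chi)>2g-2$ or $\Lambda_{M\chi}=\Zbb+i\Zbb$.
\end{thm}

Each of the two alternatives is handled by a single construction.

\begin{prop}\label{prop:slits}
If $\chi$ is normalized and $A(\chi)>2g-2$, then for each partition
$\alpha$ of $2g-2$, some 1-form with divisor data $\alpha$ realizes $\chi$.
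\end{prop}

\begin{prop}\label{prop:covering}
If $\alpha$ is a partition of $2g-2$ and $d>\max\{\alpha_r\}$ is an
integer, then there is a primitive branched covering
$p\colon S\to\Cbb/(\Zbb+i\Zbb)$ of degree $d$ for which $p^*(dz)$ has
divisor data $\alpha$.
\end{prop}

Here \emph{primitive} means that $p$ is surjective on first homology.

In \S\ref{sec:pairs} we prove Theorem \ref{thm:dichotomy} and
Proposition \ref{prop:slits}, and we reduce Theorem \ref{thm:main} to
Proposition \ref{prop:covering}. The latter is proved in
\S\ref{sec:covers}.

The earlier proofs treat non-discrete characters by dynamics. The proof
in \cite{BJJP} uses Haupt's theorem, work of McMullen in genus two, and
the classification of closures of isoperiodic leaves by Calsamiglia,
Deroin, and Francaviglia \cite{CDF}, which rests on Ratner's theorem. The
proof closest to ours is that of Le Fils \cite{LF22}. For $g\geq 3$ he
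uses the orbit closures obtained from Ratner's theorem in
\cite{Kapovich,CDF} to find one large handle and $g-1$ small ones, and he
treats genus two by a separate elementary argument. The extensions to
relative periods in \cite{LF25,CF} depend on the same dynamical input.
The papers \cite{BJJP,LF25,CF} also prescribe the connected component of
the stratum. That refinement is not part of Theorem \ref{thm:main}, and we
do not address it.

The new points here are Theorem \ref{thm:dichotomy} and the stacking of
slits one above another, which makes their lengths irrelevant. Together
they remove the dynamics. The other ingredients are known, although we
prove them all. The two ways of attaching a torus along a slit are those
used in \cite[\S3]{LF22}. Adjusting the areas of handles by elementary
changes of basis is in the spirit of Haupt's proof; compare \cite{CDF} and
\cite[\S4]{LF22}. Lemma \ref{lem:normal-form} is a form of Poincar\'e's
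normal form; see \cite[\S2]{LF22}. Proposition \ref{prop:covering} is
contained in \cite{BGKZ} and in \cite{BJJP,LF22}, and our proof follows the
method of commutators with a $d$-cycle from \cite{Husemoller,EKS}.


\section{Isotropic pairs and slit tori}\label{sec:pairs}

In this section we first choose a good symplectic basis and then glue a
1-form together from the tori that it determines. We end by deducing
Theorem \ref{thm:main} from Proposition \ref{prop:covering}.

We regard a holomorphic 1-form as a translation surface, so that a zero of
order $m$ is a cone point of angle $2\pi(m+1)$. Postcomposing the charts
with $M\in\GL$ turns a realization of $\chi$ into a realization of $M\chi$
with the same divisor data. Conditions (1) and (2) and the degree $d_\chi$
are also unchanged by $M$. Every symplectic automorphism of $H$ is induced
by an orientation-preserving homeomorphism \cite[Theorem 6.4]{FM}. Hence,
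to realize $\chi$, it is enough to find a translation surface with a
symplectic basis whose periods are the values of $\chi$ on some symplectic
basis of $H$.

Let $x\cdot y$ denote the intersection number of $x,y \in H$, and let
\[
  [x,y]~=~\Im\big(\overline{\chi(x)}\,\chi(y)\big)
       ~=~\det\big(\chi(x),\chi(y)\big).
\]
Thus $A(\chi)=\sum_j[a_j,b_j]$. For $n\in\Zbb$ and $j\neq l$, each of the
following moves takes a symplectic basis to a symplectic basis. The
elements that are not displayed are left fixed.
\begin{align}
  a_j&\mapsto a_j+na_l, & b_l&\mapsto b_l-nb_j; \label{move:aa}\\
  b_j&\mapsto b_j+na_l, & b_l&\mapsto b_l+na_j; \label{move:ba}\\
  b_j&\mapsto b_j+na_j. \label{move:twist}
\end{align}

\subsection{A pair of nearly least area}

We call $(a,e)\in H\times H$ an \emph{isotropic pair} if $a\cdot e=0$ and
$[a,e]>0$, and we call $[a,e]$ its \emph{area}.

\begin{proof}[Proof of Theorem \ref{thm:dichotomy}]
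Isotropic pairs exist. Indeed, order a symplectic basis so that
$[a_1,b_1]>0$. If $\chi(x)\neq0$ for some $x\in\{a_2,b_2\}$, then one of
$(a_1,\pm x)$, $(b_1,\pm x)$ is an isotropic pair. Otherwise
$(a_1+a_2,\,b_1-b_2)$ is one.

Let $\delta$ be the infimum of the areas of isotropic pairs. If
$\delta<A(\chi)/(2g-2)$, choose a pair of area less than $A(\chi)/(2g-2)$.
If not, then $\delta>0$, and we choose a pair of area less than $2\delta$.
Replace the pair by a suitably ordered basis $(a_1,a_2)$ of the
intersection of its rational span with $H$. This divides its area by a
positive integer. Because the intersection form is unimodular, there are
$b_1,b_2\in H$ such that $(a_j\cdot b_l)$ is the identity matrix, and adding
a multiple of $a_1$ to $b_2$ makes $b_1\cdot b_2=0$. The span of these four
classes splits off orthogonally, so they extend to a symplectic basis.

Apply the element of $\GL$ that makes $\chi(a_1)=1$ and $\chi(a_2)=i$. It
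multiplies all areas by the same constant, and the chosen pair now has
area $1$. In the first case we get $A(\chi)>2g-2$, as desired. In the
second case we get $\delta>\frac12$ and $A(\chi)\leq 2g-2$, and we must
show that all periods lie in $\Zbb+i\Zbb$. The key observation is that
\begin{equation}\label{eq:key}
  \text{if } a\cdot e=0 \text{ and } [a,e]=\pm1,
  \text{ then } [a,x]\in\Zbb \text{ whenever } a\cdot x=0 .
\end{equation}
For otherwise we could add a multiple of $e$ to $x$ so that
$0<|[a,x]|\leq\frac12$, and one of $(a,\pm x)$ would be an isotropic pair
of area less than $\delta$.

We have $[a_1,x]=\Im\chi(x)$ and $[a_2,x]=-\Re\chi(x)$. By \eqref{eq:key},
for any symplectic basis extending $a_1,a_2$, the real and imaginary parts
of the periods of the basis are all integers, except possibly
$\Im\chi(b_1)$ and $\Re\chi(b_2)$. If $g\geq3$, use \eqref{move:aa} to add
multiples of $a_1$ and $a_2$ to $a_3$ so that $\chi(a_3)=1+i$. Then, in any
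genus, use \eqref{move:twist} to arrange that
\[
  \chi(b_1)=is \qquad\text{and}\qquad \chi(b_2)=-t
\]
with $s,t\in\Rbb$. It remains to prove that $s$ and $t$ are integers. We
do so by applying \eqref{eq:key} with $e=a_2$ to classes $a$ with
$\Re\chi(a)=1$.

If $g\geq3$, then $s=[a_3,b_1]$ and $t=[a_3,b_2]$ are integers
by \eqref{eq:key}.

If $g=2$, then \eqref{eq:key} shows that
\[
  s-t=[a_1+a_2,\,b_1-b_2] \qquad\text{and}\qquad st=[a_1+b_1,\,b_2]
\]
are integers. Therefore $(s+t)^2=(s-t)^2+4st$ is an integer congruent to
$0$ or $1$ modulo $4$. But $s+t=A(\chi)$ lies in $(0,2]$, and so $s+t$
equals $1$ or $2$. The same identity shows that $s+t$ and $s-t$ have the
same parity. Hence $s,t\in\Zbb$.
\end{proof}

\begin{remk}
The quantity $(s-t)^2+4st$ plays the role of the discriminant of a genus
two eigenform \cite{McM03}. For example, if $s=(1+\sqrt5)/2$ and $t=1/s$,
then the form $[x,y]-t\,(x\cdot y)$ is integer valued. Thus $\delta=1$
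even though $\Lambda_\chi$ is not discrete. Proposition \ref{prop:slits}
still applies, because $A(\chi)=\sqrt5>2$.
\end{remk}

\subsection{Stacking slits in a cylinder}

\begin{proof}[Proof of Proposition \ref{prop:slits}]
Start from a symplectic basis with $\chi(a_1)=1$ and $\chi(a_2)=i$, and put
$y_j=\Im\chi(a_j)$ and $A_j=[a_j,b_j]$. Using \eqref{move:aa} to add
multiples of $a_2$ to $a_3,\ldots,a_g$, we arrange that $0<y_j\leq1$ for
all $j\geq2$. The move \eqref{move:ba} with $l=1$ subtracts $ny_j$ from
$A_j$ and changes only $b_j$ and $b_1$. So we may also arrange that
$0<A_j\leq1$ for all $j\geq2$. Then
\begin{equation}\label{eq:room}
  A_1~=~A(\chi)-(A_2+\cdots+A_g)~>~g-1~\geq~y_2+\cdots+y_g .
\end{equation}
Since every $A_j$ is positive, each
$T_j=\Cbb/(\Zbb\chi(a_j)+\Zbb\chi(b_j))$ is a flat torus. Since
$\chi(a_1)=1$, the torus $T_1$ contains an open horizontal cylinder $C$ of
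height $A_1$.

\smallskip
\emph{The slits.} We place segments $\tau_2,\ldots,\tau_g$ in $C$, each
above the previous one. List their $2g-2$ ends in the order: bottom of
$\tau_2$, top of $\tau_2$, bottom of $\tau_3$, and so on. Give the first
$\alpha_1$ ends the label $1$, the next $\alpha_2$ ends the label $2$, and
so on. The labels determine the segments as follows
(see Figure \ref{fig:slits}).
\begin{itemize}
\item If the two ends of $\tau_j$ have the same label, then $\tau_j$ has
holonomy $\chi(a_j)$ and we call it \emph{long}. Otherwise it has holonomy
$\frac12\chi(a_j)$ and we call it \emph{short}.
\item If the top of $\tau_j$ and the bottom of $\tau_{j+1}$ have the same
label, then they are the same point. Otherwise $\tau_{j+1}$ begins slightly
above the top of $\tau_j$.
\end{itemize}
By \eqref{eq:room}, the whole chain fits in $C$. The segments may wind many
times around $C$, but height increases strictly along the chain. So they
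are embedded, and they meet only at the prescribed common ends.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.95,font=\small]
  \draw (0,0) -- (6,0);
  \draw (0,3.4) -- (6,3.4);
  \draw[dashed] (0,0) -- (0,3.4);
  \draw[dashed] (6,0) -- (6,3.4);
  \draw[very thick] (3,0.5) -- (3,1.2) -- (4.8,1.7) -- (1.2,2.9);
  \filldraw (3,0.5) circle (0.05) node[left] {$1$};
  \filldraw (3,1.2) circle (0.05) node[left] {$2,2$};
  \filldraw (4.8,1.7) circle (0.05) node[right] {$3,3$};
  \filldraw (1.2,2.9) circle (0.05) node[left] {$3$};
  \node at (3.3,0.8) {$\tau_2$};
  \node at (4.2,1.25) {$\tau_3$};
  \node at (3.2,2.55) {$\tau_4$};
  \node at (0.4,0.35) {$C$};
  \draw[<->] (6.4,0) -- (6.4,3.4) node[midway,right] {$A_1$};
\end{tikzpicture}
\caption{The slits and the labels of their ends for $\alpha=(1,2,3)$.
Here $\tau_2$ and $\tau_3$ are short and $\tau_4$ is long.}
\label{fig:slits}
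\end{figure}

Let $\tau_j'\subset T_j$ be a segment with the same holonomy as $\tau_j$.
It is a simple closed geodesic if $\tau_j$ is long, and half of one if
$\tau_j$ is short. Put $X_1=T_1$. For $j=2,\ldots,g$, form $X_j$ by cutting
$X_{j-1}$ along $\tau_j$, cutting $T_j$ along $\tau_j'$, and gluing the left
side of each slit to the right side of the other. The earlier cuts lie
below $\tau_j$, so $\tau_j$ is still an embedded arc with distinct ends in
$X_{j-1}$. We claim that $X_g$ is the required translation surface.

\smallskip
\emph{The zeros.} Let the ends of $\tau_j$ have orders $m,m'\geq0$ in
$X_{j-1}$. If $\tau_j$ is short, then they remain distinct and each gains
an angle of $2\pi$. Their orders become $m+1$ and $m'+1$. If $\tau_j$ is
long, then we are gluing in a cylinder. The two ends become one point, at
which each boundary circle of the cylinder contributes an angle of $\pi$.
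The total angle there is $2\pi(m+1)+2\pi(m'+1)+2\pi$, and so the order is
$m+m'+2$. In both cases, each end adds one to the order of the point that
it represents. Two ends represent the same point of $X_g$ exactly when they
have the same label. Hence $X_g$ has divisor data $\alpha$. Also, the
orders on $X_j$ sum to $2j-2$, and so $X_j$ has genus $j$.

\smallskip
\emph{The periods.} Suppose by induction that $X_{j-1}$ has a symplectic
basis with periods $\chi(a_l),\chi(b_l)$ for $l<j$. Represent it by curves
that avoid a disc neighborhood $D$ of the arc $\tau_j$. These curves
persist in $X_j$. In $T_j$, take a closed geodesic of holonomy $\chi(a_j)$
that misses $\tau_j'$, and a closed geodesic of holonomy $\chi(b_j)$. If
$\tau_j$ is short, choose the second geodesic to miss $\tau_j'$ as well. If
$\tau_j$ is long, choose it to cross $\tau_j'$ once, at an interior point.
In $X_j$ it is then an arc that joins the two copies of a point of
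$\tau_j$, and we close it up by a path in $D\setminus\tau_j$. This path has
period zero, because the 1-form of $X_{j-1}$ is exact on $D$.

In either case we obtain two curves in $X_j$ with periods $\chi(a_j)$ and
$\chi(b_j)$. They are disjoint from the earlier curves, and their
intersection number is $+1$ because $A_j>0$. Since $X_j$ has genus $j$,
they complete a symplectic basis. Thus $X_g$ realizes $\chi$.
\end{proof}

\subsection{Reduction to torus covers}

Under the second alternative of Theorem \ref{thm:dichotomy}, the area
determines the character up to a change of symplectic basis.

\begin{lem}\label{lem:normal-form}
If $\chi$ is normalized and $\Lambda_\chi=\Zbb+i\Zbb$, then there is a
symplectic basis with $\chi(a_1)=1$, $\chi(b_1)=iA(\chi)$, and
$\chi(a_2)=i$, and with $\chi=0$ on all the other elements.
\end{lem}

\begin{proof}
The periods of $a_1$ and $a_2$ generate $\Lambda_\chi$. By adding multiples
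of these two classes, first make $\chi(a_j)=0$ for $j\geq3$ using
\eqref{move:aa}, and then make $\chi(b_j)=0$ for $j\geq2$ using
\eqref{move:ba} and \eqref{move:twist}. Finally make $\Re\chi(b_1)=0$ using
\eqref{move:twist}. Then $A(\chi)=[a_1,b_1]=\Im\chi(b_1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\chi$ satisfy (1) and (2). By Theorem \ref{thm:dichotomy} and
Proposition \ref{prop:slits}, we may assume that $\chi$ is normalized, that
$\Lambda_\chi=\Zbb+i\Zbb$, and that $d:=d_\chi=A(\chi)$ is at most $2g-2$.

By (2), Proposition \ref{prop:covering} provides a primitive covering $p$
of degree $d$ such that $p^*(dz)$ has divisor data $\alpha$. Its period
character $\psi$ has $d_\psi=d$. Let $M\psi$ be the normalized character
that Theorem \ref{thm:dichotomy} associates to $\psi$. The lattice
$\Lambda_{M\psi}$ contains $\Zbb+i\Zbb$, and so
\[
  A(M\psi)~=~d\cdot\operatorname{area}(\Cbb/\Lambda_{M\psi})
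  ~\leq~d~\leq~2g-2 .
\]
Hence the second alternative holds: $\Lambda_{M\psi}=\Zbb+i\Zbb$, and
$A(M\psi)=d$. By Lemma \ref{lem:normal-form}, the characters $\chi$ and
$M\psi$ take the same values on suitable symplectic bases. Since $M\psi$ is
realized with divisor data $\alpha$, so is $\chi$.
\end{proof}


\section{Primitive covers of the square torus}\label{sec:covers}

In this section we prove Proposition \ref{prop:covering} by building the
monodromy of the covering one transposition at a time. Permutations act on
$\{1,\ldots,d\}$ from the left, and a fixed point counts as an orbit. Recall
that multiplying by a transposition $(u\;w)$ merges two orbits if $u$ and
$w$ lie in different orbits, and otherwise splits one orbit into two.

\begin{lem}\label{lem:cycles}
Let $\rho$ be a permutation with at most two orbits, and let
$2\leq m\leq d$. Then there is an $m$-cycle $\sigma$ such that $\sigma\rho$
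has at most two orbits. If $\rho$ is a $d$-cycle, then $\sigma$ can be
chosen to move both $1$ and $2$.
\end{lem}

\begin{proof}
Begin with $\sigma=\mathrm{id}$ and $U=\{1\}$. Suppose that $\sigma$
permutes $U$ cyclically and fixes the other letters, that $|U|<m$, and that
$\sigma\rho$ has at most two orbits. Choose $u\in U$ and $w\notin U$, taking
them in different orbits of $\sigma\rho$ if there are two. This is possible:
$U$ and its complement are nonempty, so if each $u\in U$ shared an orbit
with each $w\notin U$, then there would be only one orbit. Now
$(u\;w)\sigma$ is a cycle on $U\cup\{w\}$, and $(u\;w)\sigma\rho$ has at most
two orbits. Repeat until $|U|=m$. If $\rho$ is a $d$-cycle, then we may take
$(u\;w)=(1\;2)$ at the first step.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:covering}]
Let $h=(1\;2\;\cdots\;d)$. Applying Lemma \ref{lem:cycles} $k$ times, we
obtain cycles $\sigma_1,\ldots,\sigma_k$ of lengths
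$\alpha_1+1,\ldots,\alpha_k+1$ such that $\sigma_1$ moves both $1$ and $2$,
and $\sigma_k\cdots\sigma_1h$ has at most two orbits. Since $\sum\alpha_r$
is even, this product has the same sign as $h$, and so it has only one
orbit. It is therefore conjugate to $h$, which means that
\[
  \sigma_k\cdots\sigma_1~=~vhv^{-1}h^{-1}
\]
for some permutation $v$.

Remove $k$ points from $T=\Cbb/(\Zbb+i\Zbb)$. The fundamental group of the
complement is
\[
  \langle\, x,y,c_1,\ldots,c_k \mid c_k\cdots c_1=yxy^{-1}x^{-1}\,\rangle,
\]
where $c_r$ encircles the $r$th puncture and the classes of $x$ and $y$ form
a basis of $H_1(T;\Zbb)$. Sending $x\mapsto h$, $y\mapsto v$, and
$c_r\mapsto\sigma_r$ defines a transitive action of this group, and hence a
connected covering of degree $d$. Filling in the punctures gives a branched
covering $p\colon X\to T$ with one ramification point over each puncture, of
local degree $\alpha_r+1$. Thus the zeros of $p^*(dz)$ have orders
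$\alpha_1,\ldots,\alpha_k$. In particular $X$ has genus $g$, and we may
identify it with $S$.

A loop whose monodromy fixes the letter $1$ lifts to a closed curve in $X$.
Since $h(1)=2$ and the cycle $\sigma_1$ contains $1$ and $2$, some loop
$c_1^{m}x$ fixes $1$. Since $h$ is transitive, some loop $x^{n}y$ fixes $1$.
The classes of these two loops in $H_1(T;\Zbb)$ are $x$ and $nx+y$, which
generate. Hence $p$ is primitive.
\end{proof}

For example, when $\alpha=(1,2,3)$ and $d=4$, the procedure can produce
$\sigma_1=(1\;2)$, $\sigma_2=(1\;2\;3)$, and $\sigma_3=(1\;3\;2\;4)$. Then
$\sigma_3\sigma_2\sigma_1h=(1\;4\;2\;3)$, and we may take $v=(2\;4\;3)$.


\end{document}
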